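\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,stmaryrd,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\PFP}{\operatorname{PFP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gr}[2]{#1\llbracket #2\rrbracket}

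\begin{document}

\title[Chief factors, extensions and probabilistic finiteness]{Chief Factors, Extensions and Probabilistic Finiteness Properties of Profinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions, in terms of non-abelian chief factors, for a finitely generated profinite group to have UBERG, to be positively finitely related, or to have type $\PFP_n$. We prove that type $\PFP_n$ is closed under extensions, for every $n$ and over every commutative profinite ring, and we obtain similar results for fibre products and subdirect products. Finally, for each $n\ge1$ we construct a finitely presented group of type $\FP_\infty$ which has type $\PFP_n$ but not type $\PFP_{n+1}$.
\end{abstract}

\maketitle

\section*{Introduction}
\subsection*{Motivation}

A profinite group or module is \emph{positively finitely generated} (PFG) if some finite number of Haar-random elements generate it with positive probability. This notion, due to Mann \cite{Mann}, has two higher analogues. The first is \emph{positive finite relatedness} (PFR). Kionke and Vannacci \cite{KV} showed that a profinite group is PFR exactly when it is finitely presented and has \emph{UBERG}, which means that its number of irreducible modules of order at most $x$ is polynomially bounded in $x$. The second is \emph{type $\PFP_n$}, introduced by Corob Cook and Vannacci \cite{CV}. It asks for a projective resolution of the trivial module which is PFG in degrees $0,\ldots,n$.

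This paper addresses two problems left by \cite{CV}. The first is to say which groups are PFR. By \cite[Theorem 1]{CV}, for a finitely presented group PFG is sufficient but not necessary. Corob Cook, Kionke and Vannacci \cite[Theorem A]{CKV} later gave one sufficient and one necessary condition for UBERG in terms of crown-based powers, but the two do not match.

The second is the behaviour of type $\PFP_n$ under extensions. Direct products are treated in \cite[Theorem 5]{CV}. Other extensions are treated in \cite[Theorem 6]{CV} under a hypothesis called relative type $\PFP_n$, for which no general test was available. Closure under extensions was proved for $n=1$ in \cite[Theorem D]{CKV}, and \cite[Section 4]{CKV} has partial results for larger $n$. On the other hand, UBERG and PFR are not closed under extensions \cite[Theorem B]{CKV}.

\subsection*{Main results}

Say that a finite $G$-module $M$ \emph{detects} a non-abelian chief factor $A$ of $G$ if $C_G(M)\le C_G(A)$. Equivalently, $A$ is $G$-isomorphic to a chief factor of the image of $G$ in $\Aut(M)$. For a set $\cS$ of isomorphism classes of irreducible $\gr{\hat\Z}{G}$-modules, let $s_\cS(x)$ be the number of members of $\cS$ of order at most $x$. Let $a_\cS(x)$ be the number of non-abelian chief factors, up to $G$-isomorphism, detected by these members. In Section \ref{sec:chief} we prove:

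\begin{introthm}\label{A}
There is an absolute constant $c$ such that, for every $d$-generated profinite group $G$ (with $d\ge1$), every $\cS$ and every $x\ge2$,
\[
a_\cS(x)/(\log_2x)^2\ \le\ s_\cS(x)\ \le\ x^{cd}\,(1+a_\cS(x)).
\]
Consequently, for $G$ finitely generated:
\begin{enumerate}[(i)]
\item $G$ has UBERG if and only if the number of non-abelian chief factors detected by irreducible modules of order at most $x$ grows polynomially;
\item $G$ is PFR if and only if it is finitely presented and this number grows polynomially;
\item $G$ has type $\PFP_n$ over $\hat\Z$ if and only if it has type $\FP_n$ and $a_\cS$ grows polynomially, where $\cS$ is the set of irreducible $M$ with $H^m(G,M)\ne0$ for some $m\le n$.
\end{enumerate}
\end{introthm}

The reference to modules cannot be replaced by a condition on the quotients $G/C_G(A)$ alone: the two groups in \cite[Theorem B]{CKV} have the same such quotients, and only one of them has UBERG. Infinite elementary abelian groups show that finite generation is needed in (i). The proof builds on the work of Jaikin-Zapirain and Pyber \cite{JP}. Its main step is that an irreducible group $L\le\GL(V)$ of order greater than $|V|^{18}$ has a non-abelian chief factor whose centraliser has order at most $|V|^{18}$.

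In Section \ref{sec:ext} we solve the extension problem. Here $R$ is any commutative profinite ring, and no group is assumed finitely generated.

\begin{introthm}\label{B}
Let $N$ be a normal subgroup of a profinite group $G$, and let $0\le n\le\infty$.
\begin{enumerate}[(i)]
\item If $N$ and $G/N$ have type $\PFP_n$ over $R$, then so does $G$. More generally, if $N$ has type $\PFP_n$ over $R$, then every $\gr R{G/N}$-module of type $\PFP_n$ has type $\PFP_n$ as an $\gr RG$-module.
\item If $G$ has type $\PFP_n$ and $N$ has type $\FP_{n-1}$ over $R$, then $G/N$ has type $\PFP_n$ over $R$.
\end{enumerate}
\end{introthm}

In particular, a normal subgroup of type $\PFP_n$ always has relative type $\PFP_n$ in the sense of \cite{CV}. The proof combines a lemma on kernels of modules with a bound of Liebeck and Pyber \cite{LP} on class numbers of linear groups.

Cohen and Shusterman \cite{CS} recently proved the $n$-$(n+1)$-$(n+2)$ and Virtual Surjection theorems for profinite groups of type $\FP_n$. In Section \ref{sec:fibre} we prove their probabilistic counterparts.

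\begin{introthm}\label{C}
\quad
\begin{enumerate}[(i)]
\item Let $n\ge1$, and let $G_i\to Q$ be epimorphisms with kernels $N_i$, for $i=1,2$. Suppose that, over $R$, the group $N_1$ has type $\PFP_{n-1}$, $G_1$ and $G_2$ have type $\PFP_n$, and $Q$ has type $\PFP_{n+1}$. Then $G_1\times_QG_2$ has type $\PFP_n$ over $R$.
\item Let $2\le n\le m$, and let $G_1,\ldots,G_m$ have type $\PFP_n$ over $\hat\Z$. If $H\le G_1\times\cdots\times G_m$ has open image in every product of $n$ of the factors, then $H$ has type $\PFP_n$ over $\hat\Z$.
\end{enumerate}
\end{introthm}

The groups used in \cite{CV} to separate $\PFP_n$ from $\PFP_{n+1}$ for all $n$ do not have type $\FP_{n+1}$. This leaves the possibility that $\PFP_n$ is just $\FP_n$ together with $\PFP_1$, in which case closure under extensions over $\hat\Z$ would follow from \cite{CC} and \cite{CKV}. In Section \ref{sec:ex} we rule this out in every degree.

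\begin{introthm}\label{D}
For each $n\ge1$ there is a finitely presented profinite group of cohomological dimension $n+1$ which, over $\hat\Z$, has type $\FP_\infty$ and type $\PFP_n$, but not type $\PFP_{n+1}$.
\end{introthm}

The dimension is the least possible, since a group of type $\PFP_n$ and dimension at most $n$ has type $\PFP_\infty$.

\section{Preliminaries and notation}

Subgroups are closed, maps are continuous and generation is topological. Logarithms are to base $2$. A function \emph{grows polynomially} if it is at most $x^c$ for some $c$ and all $x\ge2$. Type $\PFP_\infty$ is equivalent to type $\PFP_n$ for all finite $n$, so in proofs $n$ is finite. For the cohomology of profinite groups we refer to \cite{RZ}.

\subsection{Type \texorpdfstring{$\PFP_n$}{PFPn}}

We write $\Irr(G)$ for the set of isomorphism classes of irreducible $\gr RG$-modules. Each of them is finite, and $R$ acts on it through a finite field. In Sections \ref{sec:chief} and \ref{sec:ex} we take $R=\hat\Z$.

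\begin{defn}
A function $\cF$ from $\cS\subseteq\Irr(G)$ to abelian groups is \emph{small} if there is $c$ such that $|\cF(M)|\le|M|^c$ for all $M\in\cS$ and, for all $x\ge2$, at most $x^c$ modules $M\in\cS$ satisfy $|M|\le x$ and $\cF(M)\ne0$.
\end{defn}

Equivalently, $\sum_{|M|=x}(|\cF(M)|-1)$ grows polynomially. If $|\cF(M)|\le\prod_i|\cF_i(M)|$ for finitely many small functions $\cF_i$, then $\cF$ is small.

\begin{prop}[{\cite[Sections 4.3 and 5]{CV}; for (ii) see also \cite{CS}}]\label{crit}
\quad
\begin{enumerate}[(i)]
\item An $\gr RG$-module $A$ has type $\PFP_n$ if and only if $\Ext^m_{\gr RG}(A,-)$ is small on $\Irr(G)$ for all $m\le n$. In particular, $G$ has type $\PFP_n$ if and only if $H^m(G,-)$ is small for all $m\le n$.
\item $G$ has type $\FP_n$ if and only if there is $c$ with $|H^m(G,M)|\le|M|^c$ for all $m\le n$ and $M\in\Irr(G)$.
\item An open subgroup of $G$ has type $\PFP_n$ if and only if $G$ does.
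\end{enumerate}
\end{prop}

Part (i) reduces to the case $n=0$: if $P_*\to A$ is the resolution by projective covers, then $\Ext^m(A,M)=\Hom(P_m,M)$ for irreducible $M$.

\subsection{Finite groups}

We use the following results. All but (iv) depend on the classification of finite simple groups.

\begin{thm}\label{known}
There is an absolute constant $c_0$ for which the following hold.
\begin{enumerate}[(i)]
\item \cite{LP} A completely reducible subgroup of $\GL_w(q)$ has at most $q^{10w}$ conjugacy classes.
\item \cite[Proposition 6.1]{JP} For $p$ prime, $\GL_w(p)$ has at most $p^{c_0dw}$ conjugacy classes of $d$-generated irreducible subgroups.
\item \cite{GMP} A transitive subgroup of $\Sym(u)$ has index at most $c_0^u$ in its normaliser.
\item \cite{PS} A primitive subgroup of $\Sym(b)$ which does not contain $\Alt(b)$ has order at most $4^b$.
\item (See \cite[Chapter 5]{KL}.) A non-abelian finite simple group $T$ is $2$-generated, and $\Out(T)$ is soluble of order at most $c_0\log|T|$.
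\end{enumerate}
\end{thm}

By (v), a quasisimple group $S$ is $2$-generated, so $|\Aut(S)|\le|S|^2$.

\subsection{Irreducible modules}

If $B\unlhd G$ and $M\in\Irr(G)$, then $M$ is semisimple over $B$, its constituents form one $G$-orbit, and $M^B$ is $0$ or $M$. We use these facts from Clifford theory freely.

\begin{lem}\label{commute}
Let $B,N\unlhd G$ with $[B,N]=1$, and let $M\in\Irr(G)$. If $H^j(N,M)^B\ne0$, then $B$ acts trivially on $M$.
\end{lem}
\begin{proof}
As a $B$-module, the group of continuous cochains $N^j\to M$ is a union of finite direct powers of $M$. So every irreducible $B$-subquotient of $H^j(N,M)$ is a constituent of $M$, and hence $M^B\ne0$.
\end{proof}

\begin{lem}\label{frattini}
Let $\Phi\unlhd P$ be contained in the Frattini subgroup of $P$, and let $Y$ be a direct sum of irreducible $P$-modules. Then $H^i(P,Y)\cong H^i(P/\Phi,Y^\Phi)$ for $i=0,1$.
\end{lem}
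\begin{proof}
We may take $i=1$ and $Y$ irreducible, of characteristic $p$. The group $\Phi$ is pronilpotent. If it acts non-trivially, then so does its Sylow $\ell$-subgroup for some $\ell\ne p$. This subgroup is normal in $P$ and has no non-zero fixed points, so both sides vanish.

Suppose $\Phi$ acts trivially, and let $f\colon P\to Y$ be a cocycle. If $f(\Phi)\ne0$ then $f(\Phi)=Y$, and $f^{-1}(0)$ is a proper subgroup supplementing $\Phi$. This is impossible, so $f$ is inflated from $P/\Phi$.
\end{proof}

\section{Chief factors and PFR}\label{sec:chief}

The reduction to wreath products and primitive groups below follows \cite{JP}, as does the proof of \cite[Theorem A]{CKV}; Lemma \ref{primitive} is a variant of the analysis in \cite[Section 5]{JP}. The point here is to isolate one chief factor which controls the whole group, and to record which factor it is.

For a non-abelian chief factor $A\cong T^u$, with $T$ simple, put $\lambda(A)=u\sqrt{\log|T|}$.

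\subsection{Wreath products}

Call $L\le H\wr\Sym(r)$ \emph{full} if $L$ is transitive on the coordinates and the stabiliser of the first coordinate projects onto $H$ in that coordinate.

\begin{lem}\label{wreath}
Let $H$ be a finite group with a quasisimple normal subgroup $S$. Put $T=S/Z(S)$ and $\gamma=|C_H(S)|$, and let $s\ge\sqrt{\log|T|}$. Let $L\le H\wr\Sym(r)$ be full, and put $K=L\cap H^r$. Then either $|K|\le(4^s\gamma)^r$, or $L$ has a non-abelian chief factor $A$ with $\lambda(A)\le rs$ and $|C_L(A)|\le(2^s\gamma)^r$.
\end{lem}
\begin{proof}
Factoring out $C_H(S)^r$ changes the relevant orders by a factor of at most $\gamma^r$. So we may assume that $T\le H\le\Aut(T)$ and $\gamma=1$, and also that $K\ne1$.

The coordinate projections of $K$ are all equal to one non-trivial normal subgroup of $H$, so they contain $T$. Since $\Out(T)$ is soluble, the last term of the derived series of $K$ lies in $T^r$ and projects onto each factor. Thus $A=K\cap T^r$ is subdirect in $T^r$. It is therefore a product of full diagonal subgroups, supported on the parts of a partition of the coordinates. As $L$ permutes the parts transitively, they have a common size $t$, and $A\cong T^{r/t}$ is a minimal normal subgroup of $L$ with $\lambda(A)\le rs$.

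We have $C_K(A)=1$, and $K$ normalises each simple factor of $A$. Hence $|K|\le|\Aut(T)|^{r/t}\le 4^{s^2r/t}$, which is at most $4^{sr}$ if $t\ge s$. Also $C_L(A)$ acts faithfully on the coordinates and preserves each part. Hence $|C_L(A)|\le(t!)^{r/t}\le t^r$, which is at most $2^{sr}$ if $t<s$.
\end{proof}

\begin{lem}\label{perm}
Let $P\le\Sym(m)$ be transitive. Then either $|P|\le16^m$, or $P$ has a non-abelian chief factor $A$ with $\lambda(A)\le m$ and $|C_P(A)|\le16^m$.
\end{lem}
\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Take a system of $r$ minimal blocks of size $b\ge2$, allowing $r=1$. Then $P$ is full in $H\wr\Sym(r)$, with $H$ primitive of degree $b$. Put $K=P\cap H^r$.

If $b\le4$ or $H$ does not contain $\Alt(b)$, then $|K|\le4^m$ by Theorem \ref{known}(iv). Otherwise apply Lemma \ref{wreath} with $S=\Alt(b)$, $\gamma=1$ and $s=b$. It gives either the required factor or again $|K|\le4^m$. When $|K|\le4^m$, apply the inductive hypothesis to $P/K\le\Sym(r)$ and take preimages. Since $r\le m/2$, the resulting bound is $4^m16^{r}\le16^m$.
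\end{proof}

\subsection{Linear groups}

\begin{lem}\label{primitive}
Let $W$ be a finite $\F_p$-space, and let $H\le\GL(W)$ be irreducible and primitive. Then either $|H|\le|W|^{14}$, or $H$ has a quasisimple normal subgroup $S$ with $|C_H(S)|\le|W|$.
\end{lem}
\begin{proof}
Put $w=\dim W$. Every $B\unlhd H$ acts homogeneously on $W$. So $B$ spans a matrix algebra $M_a(k)$ over a finite field $k$, with centraliser $M_b(k)$, where $|W|=|k|^{ab}$. It follows that $\min(|B|,|C_H(B)|)\le|W|$. We may therefore assume that every quasisimple normal subgroup of $H$ has order at most $|W|$, and we must bound $|H|$.

Let $Z$ be maximal among the abelian normal subgroups of $H$, and put $H_0=C_H(Z)$. Then $Z$ is cyclic, and $|Z|$ and $|H:H_0|$ are at most $|W|$. Let $F$ be the Fitting subgroup of $H_0$ and let $E$ be its layer. Both are normal in $H$, and $Z(F)=Z$ by maximality. Since the generalised Fitting subgroup $FE$ contains its centraliser in $H_0$,
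\begin{equation}\label{fstar}
|H|\le|W|^2\,|H_0:C_{H_0}(F)|\,|\Aut(E)|.
\end{equation}

If $F$ had class $e\ge3$, then $Z\gamma_{e-1}(F)$ would be an abelian normal subgroup of $H$ properly containing $Z$. So $F$ has class at most $2$. It is a $p'$-group, and by homogeneity it has a faithful absolutely irreducible representation, of degree $f\le w$. Thus $|F:Z|=f^2\le w^2$ by \cite[Theorem 2.31]{Isaacs}. As $H_0$ centralises the cyclic group $Z$,
\[
|H_0:C_{H_0}(F)|\le|\Hom(F/Z,Z)|\,|\Aut(F/Z)|\le w^2\,2^{4(\log w)^2}\le|W|^7,
\]
where we used $4(\log w)^2\le5w$ and $2^w\le|W|$.

Suppose $E\ne1$, with components $S_1,\ldots,S_t$. An irreducible $E$-submodule of $W$ is faithful. Over its endomorphism field $k$, it is a tensor product of faithful modules for the $S_j$, of dimensions $a_1\ge\cdots\ge a_t\ge2$ say. Thus $|k|^{a_1\cdots a_t}\le|W|$ and $2^t\le w$. Since $\sum_{j\ge2}a_j^2\le a_1\sum_{j\ge2}a_j\le a_1\cdots a_t$, we get $\prod_{j\ge2}|S_j|\le|W|$. Also $|S_1|\le|W|$, because $S_1$ is either normal in $H$ or conjugate to another component. Hence
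\[
|\Aut(E)|\le t!\prod_j|S_j|^2\le 2^{2^t}|W|^4\le|W|^5.
\]
Now \eqref{fstar} gives $|H|\le|W|^{14}$.
\end{proof}

\begin{thm}\label{linear}
Let $V$ be a finite $\F_p$-space, and let $L\le\GL(V)$ be irreducible. Then either $|L|\le|V|^{18}$, or $L$ has a non-abelian chief factor $A$ with $\lambda(A)\le\log|V|$ and $|C_L(A)|\le|V|^{18}$.
\end{thm}
\begin{proof}
Write $V=W_1\oplus\cdots\oplus W_r$, with the summands permuted by $L$ and $r$ maximal. Then $L$ is full in $H\wr\Sym(r)$, where $H$ is irreducible and primitive on $W=W_1$. Put $K=L\cap H^r$.

If $|H|\le|W|^{14}$ then $|K|\le|V|^{14}$. Otherwise take $S$ as in Lemma \ref{primitive}. Since $\log|\GL(W)|\le(\log|W|)^2$, Lemma \ref{wreath} applies with $s=\log|W|$ and $\gamma\le|W|$. It gives either the required factor or $|K|\le|V|^3$. So we may assume $|K|\le|V|^{14}$. Now apply Lemma \ref{perm} to $L/K\le\Sym(r)$ and take preimages, noting that $r\le\log|V|$ and so $16^r\le|V|^4$.
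\end{proof}

\subsection{Counting modules}

Recall that two non-abelian chief factors of $G$ are $G$-isomorphic if and only if they have the same centraliser.

\begin{proof}[Proof of Theorem \ref{A}]
The image of $G$ in $\Aut(M)$ has order at most $2^{(\log|M|)^2}$. By the Jordan--H\"older theorem, $M$ therefore detects at most $(\log|M|)^2$ factors. This gives the first inequality.

For the second, consider the spaces $V=\F_p^w$ of order at most $x$, and fix representatives $L$ of the conjugacy classes of $d$-generated irreducible subgroups of $\GL(V)$. By Theorem \ref{known}(ii) there are at most $x^{1+c_0d}$ pairs $(V,L)$. Each member of $\cS$ of order at most $x$ is afforded by an epimorphism $\varphi\colon G\to L$ for one of these pairs. If $|L|\le x^{18}$, there are at most $x^{18d}$ such maps.

Otherwise fix a factor $A\cong T^u$ of $L$ as in Theorem \ref{linear}, and put $D=C_L(A)$. The group $L/D$ has socle $A$, so its automorphism group is its normaliser in $\Aut(A)=\Aut(T)\wr\Sym(u)$. Its image in $\Sym(u)$ is transitive. By Theorem \ref{known}(iii) and (v),
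\[
|\Out(L/D)|\le|\Out(T)|^uc_0^u\le(c_0^2\log|T|)^u\le2^{c_1\lambda(A)}\le x^{c_1}
\]
for an absolute constant $c_1$.

The subgroup $C=\varphi^{-1}(D)$ is the centraliser of a non-abelian chief factor detected by our module, so there are at most $a_\cS(x)$ possibilities for it. Conjugating $\varphi$ by an element of $L$ does not change the module. So, given $C$, we may assume that the induced isomorphism $G/C\to L/D$ is one of at most $x^{c_1}$ fixed maps. Then each of $d$ generators of $G$ is sent into a prescribed coset of $D$, which leaves at most $x^{18d}$ choices for $\varphi$. In total,
\[
s_\cS(x)\le x^{1+c_0d+18d}\,(1+x^{c_1}a_\cS(x)).
\]

Thus $s_\cS$ grows polynomially if and only if $a_\cS$ does. Taking $\cS=\Irr(G)$ gives (i), and then (ii) follows from \cite[Theorem A]{KV}. Part (iii) follows from Proposition \ref{crit}(i) and (ii).
\end{proof}

\section{Extensions of groups of type \texorpdfstring{$\PFP_n$}{PFPn}}\label{sec:ext}

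In this section $N\unlhd G$ and $Q=G/N$. The difficulty in using the Lyndon--Hochschild--Serre spectral sequence is that $H^j(N,M)$ need not be semisimple over $Q$, so it is not clear how to recover $M$ from one of its composition factors. We avoid this by bounding only the kernel of $M$.

\subsection{Kernels of irreducible modules}

\begin{lem}\label{few}
Let $k$ be a finite field and $Y$ a finite $\gr kG$-module. Then there are at most $|Y|^{10}$ irreducible $\gr kG$-modules on which $C_G(Y)$ acts trivially.
\end{lem}
\begin{proof}
Let $p$ be the characteristic of $k$, and let $K$ be the kernel of the action on the direct sum of the composition factors of $Y$. Then $K/C_G(Y)$ is a normal $p$-subgroup of $G/C_G(Y)$, so the modules in question are modules for $G/K$. This is a completely reducible subgroup of $\GL_{\dim Y}(k)$. By Theorem \ref{known}(i) it has at most $|Y|^{10}$ conjugacy classes, and hence at most that many irreducible modules over $k$.
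\end{proof}

\begin{lem}\label{kernel}
Suppose $M,M_0\in\Irr(G)$ have a common irreducible $N$-submodule, up to isomorphism. Let $X$ be an irreducible $G$-subquotient of $H^j(N,M)$, and put
\[
Y=M_0\oplus H^j(N,M_0)\oplus X.
\]
Then $C_G(Y)$ acts trivially on $M$.
\end{lem}
\begin{proof}
The ring $R$ acts on $M$ and $M_0$ through the same field $k$. Composing cochains with homomorphisms gives a map
\begin{equation}\label{ev}
\Hom_{\gr kN}(M_0,M)\otimes_kH^j(N,M_0)\longrightarrow H^j(N,M),\qquad f\otimes z\mapsto f_*z.
\end{equation}
It is $G$-equivariant, where $G$ acts on homomorphisms and on cochains by conjugation. The modules $M$ and $M_0$ are semisimple over $N$ and have the same set of constituents. So $\mathrm{id}_M=\sum_if_ig_i$ for some $\gr kN$-maps $g_i\colon M\to M_0$ and $f_i\colon M_0\to M$. Hence \eqref{ev} is surjective.

Put $K=C_G(Y)$, a normal subgroup of $G$. As $K$ acts trivially on $M_0$, the $K$-module $\Hom_{\gr kN}(M_0,M)$ embeds in a direct sum of copies of $M$. As $K$ acts trivially on $H^j(N,M_0)$, the same holds for the left side of \eqref{ev}. Therefore the non-zero trivial $K$-module $X$ is a subquotient of a direct sum of copies of $M$. Since $M$ is semisimple over $K$, we get $M^K\ne0$, and so $M^K=M$.
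\end{proof}

\begin{prop}\label{key}
Suppose $H^j(N,-)$ is small on a set $\mathcal V\subseteq\Irr(N)$. Let $\cS$ be the set of $M\in\Irr(G)$ all of whose $N$-constituents lie in $\mathcal V$. Let $\cF$ be a half-exact functor from finite $\gr RQ$-modules to abelian groups which is small on $\Irr(Q)$. Then $M\mapsto\cF(H^j(N,M))$ is small on $\cS$.
\end{prop}
\begin{proof}
Let $c$ be a constant witnessing both hypotheses. For $M\in\cS$ we have $|H^j(N,M)|\le|M|^c$, since $M$ is semisimple over $N$. By half-exactness, $|\cF(H^j(N,M))|$ is at most the product of the $|\cF(X)|$ over the composition factors $X$ of $H^j(N,M)$. So it is at most $|M|^{c^2}$.

For each $V\in\mathcal V$ which occurs in some member of $\cS$, fix such a member $M_V$ of least order. Now let $M\in\cS$ satisfy $|M|\le x$ and $\cF(H^j(N,M))\ne0$. Then $M$ has an $N$-constituent $V$ with $H^j(N,V)\ne0$, and $H^j(N,M)$ has a composition factor $X$ with $\cF(X)\ne0$. Since $|V|\le x$ and $|X|\le x^c$, there are at most $x^{c+c^2}$ possible pairs $(V,X)$.

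The pair determines the field $k$ through which $R$ acts, and the module $Y=M_V\oplus H^j(N,M_V)\oplus X$. By minimality $|M_V|\le x$, so $|Y|\le x^{1+2c}$. By Lemmas \ref{kernel} and \ref{few}, each pair arises from at most $x^{10(1+2c)}$ modules $M$.
\end{proof}

\subsection{Extensions and quotients}

\begin{proof}[Proof of Theorem \ref{B}]
(i) Let $A$ be an $\gr RQ$-module of type $\PFP_n$. For discrete $\gr RG$-modules $M$ we have $\Hom_{\gr RG}(A,M)=\Hom_{\gr RQ}(A,M^N)$, and $M\mapsto M^N$ preserves injectives. This gives the usual spectral sequence
\[
E_2^{i,j}(M)=\Ext^i_{\gr RQ}(A,H^j(N,M))\Longrightarrow\Ext^{i+j}_{\gr RG}(A,M).
\]
For $i,j\le n$, Propositions \ref{crit}(i) and \ref{key}, with $\mathcal V=\Irr(N)$, show that $E_2^{i,j}$ is small on $\Irr(G)$. Since $|\Ext^m_{\gr RG}(A,M)|\le\prod_{i+j=m}|E_2^{i,j}(M)|$, the module $A$ has type $\PFP_n$ over $\gr RG$. The statement for groups is the case $A=R$.

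(ii) Type $\PFP_0$ depends only on $R$: it says that $R$ has polynomially many residue fields of order at most $x$. So let $n\ge1$, and assume by induction that $Q$ has type $\PFP_{n-1}$. Let $\mathcal V$ be the set of residue fields of $R$, with trivial $N$-action. For $j\le n-1$ the function $H^j(N,-)$ is small on $\mathcal V$, by Proposition \ref{crit}(ii). The corresponding set $\cS$ is $\Irr(Q)$.

For $M\in\Irr(Q)$, consider the differentials arriving at $E^{n,0}$ in the Lyndon--Hochschild--Serre spectral sequence. They give
\[
|H^n(Q,M)|\le|H^n(G,M)|\prod_{j=1}^{n-1}|H^{n-1-j}(Q,H^j(N,M))|.
\]
The first factor is small by hypothesis, and the others are small by Proposition \ref{key}.
\end{proof}

\section{Fibre products and subdirect products}\label{sec:fibre}

The spectral sequence estimate for Theorem \ref{C}(i) is the analogue of the one for type $\FP_n$ in \cite{CS}. The new input is Proposition \ref{key}.

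\begin{proof}[Proof of Theorem \ref{C}(i)]
Put $P=G_1\times_QG_2$. It contains $N_1\times N_2$, with $P/N_1\cong G_2$ and $P/N_2\cong G_1$. By Theorem \ref{B}, $P$ has type $\PFP_{n-1}$, so it remains to show that $H^n(P,-)$ is small. For $M\in\Irr(P)$, the spectral sequence of $N_1\unlhd P$ gives
\[
|H^n(P,M)|\le|H^n(N_1,M)^P|\prod_{j=0}^{n-1}|H^{n-j}(G_2,H^j(N_1,M))|.
\]
The factors in the product are small by Proposition \ref{key}. By Lemma \ref{commute}, $H^n(N_1,M)^P$ vanishes unless $N_2$ acts trivially on $M$. In that case $M\in\Irr(G_1)$, and this group is the term $E_2^{0,n}$ of the spectral sequence of $N_1\unlhd G_1$. The differentials leaving this term give
\[
|H^n(N_1,M)^P|\le|H^n(G_1,M)|\prod_{j=0}^{n-1}|H^{n+1-j}(Q,H^j(N_1,M))|.
\]
All these factors are small on $\Irr(G_1)$, by hypothesis and Proposition \ref{key}.
\end{proof}

Part (ii) follows by Kuckuck's induction \cite{Kuckuck}, as in \cite{CS}. We give the details.

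\begin{proof}[Proof of Theorem \ref{C}(ii)]
We first check, as in \cite{BHMS}, that
\begin{equation}\label{nilp}
H\ge\gamma_e(U_1)\times\cdots\times\gamma_e(U_m)\quad\text{for some $e$ and open $U_i\unlhd G_i$.}
\end{equation}
For $j\ne i$, the elements of $H$ with trivial $j$th coordinate project onto an open subgroup of $G_i$. Choose $U_i$ inside all these subgroups. Given $u_j\in U_i$ for $j\ne i$, lift each $u_j$ to an element of $H$ with trivial $j$th coordinate. The iterated commutator of these lifts is trivial outside the $i$th coordinate. So $\gamma_{m-1}(U_i)\le H$.

We now show, for all $n\ge0$ and $m\ge1$, that $H$ has type $\PFP_n$ whenever the $G_i$ do, \eqref{nilp} holds, and $H$ has open image in every product of at most $n$ factors. We use induction on $m$. The case $n=0$ is trivial over $\hat\Z$. If $m\le n$ then $H$ is open, and Proposition \ref{crit}(iii) applies. Otherwise, passing to open subgroups of the $G_i$, we may assume that $H$ projects onto each factor.

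Put $N_1=H\cap(G_1\times\cdots\times G_{m-1})$ and $N_2=H\cap G_m$. Then $H$ is the fibre product of $H/N_2$ and $H/N_1\cong G_m$ over $Q=G_m/N_2$. As subgroups of $G_1\times\cdots\times G_{m-1}$, the groups $H/N_2$ and $N_1$ satisfy our hypotheses for $n$ and $n-1$ respectively. So they have types $\PFP_n$ and $\PFP_{n-1}$. By part (i), it suffices to show that $Q$ has type $\PFP_\infty$.

The image $Q_0$ of $U_m$ in $Q$ is open and nilpotent. Since $U_m$ has type $\PFP_1$, the dimension of $\Hom(Q_0,\F_p)$ is bounded independently of $p$. So $Q_0$ is finitely generated, and has a finite subnormal series with procyclic factors. A procyclic group $Z$ has at most $y$ irreducible modules $M$ of order $y$, and restriction to a Sylow subgroup shows that $|H^j(Z,M)|\le|M|$. So $Z$ has type $\PFP_\infty$. By Theorem \ref{B} and Proposition \ref{crit}(iii), so do $Q_0$ and $Q$.
\end{proof}

\section{Examples}\label{sec:ex}

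Fix $n\ge1$. We first build a group $\Gamma$ of type $\PFP_1$, together with a normal subgroup whose first cohomology is non-zero on too many modules. We then move this cohomology into degree $n+1$ of a larger group. Large powers of finite groups and universal Frattini covers were also used for the examples in \cite{CKV}.

\subsection{The groups \texorpdfstring{$\Gamma_J$}{Gamma J}}

\begin{lem}\label{sl}
Let $d\ge6$, and let $X$ be a non-trivial irreducible module for $\SL_d(2)$ over an algebraically closed field of positive characteristic. If $H^1(\SL_d(2),X)\ne0$, then $\dim X\ge d(d-1)/2$.
\end{lem}
\begin{proof}
In odd characteristic, $\dim X\ge2^{d-1}-1$ by \cite[Theorem 5.3.9]{KL}. In characteristic $2$, the only non-trivial irreducible modules of dimension less than $d(d-1)/2$ are the natural module and its dual \cite[Proposition 5.4.11]{KL}. Their first cohomology vanishes \cite{Bell}.
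\end{proof}

Let $T=\Z_3^n$. For $i\ge1$ put $d_i=2\cdot3^i$ and $S_i=\SL_{d_i}(2)$. Since $2$ has order $d_i$ modulo $3^{i+1}$, the field $U_i=\F_{2^{d_i}}$ is generated by a root of unity $\zeta_i$ of order $3^{i+1}$. Let $(t_1,\ldots,t_n)\in T$ act on $U_i$ as multiplication by $\zeta_i^{t_1+\cdots+t_n}$.

Let $\Omega$ be the set of pairs $\omega=(i,a)$ with $1\le a\le|S_i|$. For such a pair, let $S_\omega$ be a copy of $S_i$ with natural module $V_\omega$, and put $W_\omega=V_\omega\otimes_{\F_2}U_i$. For $J\subseteq[n]=\{1,\ldots,n\}$ let $T_J=\{t\in T: t_j=0\text{ for all }j\in J\}$, and define
\[
S=\prod_{\omega\in\Omega}S_\omega,\qquad W=\prod_{\omega\in\Omega}W_\omega,\qquad\Gamma_J=W\rtimes(S\times T_J),\qquad\Gamma=\Gamma_\emptyset.
\]
Here $S$ acts on $W_\omega$ through $S_\omega$. If $J\ne[n]$, then $W_\omega$ is irreducible for $S\times T_J$, because $U_i$ is irreducible for $T_J$ and $V_\omega$ is absolutely irreducible.

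\begin{lem}\label{gen}
Each $\Gamma_J$ is generated by $n+4$ elements.
\end{lem}
\begin{proof}
If $y,z$ generate $S_i$, then the generating triples $(y,z,g)$, for $g\in S_i$, lie in distinct $\Aut(S_i)$-orbits. So $S_i^{|S_i|}$ is $3$-generated \cite{Hall}. The $S_i$ are pairwise non-isomorphic simple groups, so $S$ is $3$-generated too. As an $S$-module, $W_\omega\cong V_\omega^{d_i}$ is cyclic. The $V_\omega$ are pairwise non-isomorphic, so $W$ is cyclic.
\end{proof}

\begin{lem}\label{gamma}
On $\Irr(\Gamma)$, the function $H^0(\Gamma_J,-)$ is small for every $J$, and $H^1(\Gamma_J,-)$ is small for $J\ne[n]$. However, $H^1(\Gamma_{[n]},V_\omega)\ne0$ for every $\omega$.
\end{lem}
\begin{proof}
The bounds on orders follow from Lemma \ref{gen}. Call $M\in\Irr(\Gamma)$ \emph{special} if $W$ acts trivially on it and either $S$ acts trivially, or exactly one $S_\omega$ acts non-trivially and $|S_\omega|\le|M|^3$.

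We first count the special modules of order at most $x$. There are at most $2x^3$ indices $\omega$ with $|S_\omega|\le x^3$. The group $T$ is central in $\Gamma/W$, so it acts through a cyclic quotient of order at most $x$, whose kernel has at most $x^{n+1}$ possibilities. After these choices, $M$ is a module for a given group of order at most $x^4$, in one of at most $x$ characteristics. So the count is polynomial.

If $H^0(\Gamma_J,M)\ne0$, then $\Gamma_J$ acts trivially and $M$ is special. Suppose $J\ne[n]$ and $H^1(\Gamma_J,M)\ne0$; we show that $M$ is special. If $W$ acted non-trivially, $M$ would have odd order and $H^*(W,M)$ would vanish, contradicting $H^1(\Gamma_J,M)\ne0$. So $W$ acts trivially. By inflation-restriction, one of $\Hom_{S\times T_J}(W,M)$ and $H^1(S\times T_J,M)$ is non-zero.

In the first case some $W_\omega$ embeds in $M$, so $|M|\ge2^{d_i^2}\ge|S_\omega|$. Every other $S_{\omega'}$ then has non-zero fixed points in $M$, and so acts trivially.

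In the second case, suppose some $S_\omega$ acts non-trivially. Then $M^{S_\omega}=0$, so $H^1(S\times T_J,M)$ embeds in $H^1(S_\omega,M)^S$. By Lemma \ref{commute}, every other $S_{\omega'}$ acts trivially. Extending scalars and applying Lemma \ref{sl} gives $|M|\ge2^{d_i(d_i-1)/2}$, so $|M|^3\ge2^{d_i^2}\ge|S_\omega|$. Thus $M$ is special in both cases.

Finally, $\Gamma_{[n]}=W\rtimes S$. A non-zero $S$-map $f\colon W\to V_\omega$ extends to the cocycle $ws\mapsto f(w)$. This is not a coboundary, because $W$ acts trivially on $V_\omega$.
\end{proof}

\subsection{Type \texorpdfstring{$\FP_\infty$}{FP infinity} and \texorpdfstring{$\PFP_n$}{PFPn} but not type \texorpdfstring{$\PFP_{n+1}$}{PFPn+1}}

Let $P\to\Gamma$ be the universal Frattini cover, with kernel $\Phi$. Then $P$ is finitely generated and projective \cite[Chapter 22]{FJ}, so it has cohomological dimension at most $1$. Let $F$ be the free pro-$2$ group on the profinite space $\Z_3$, and put $N=F^n$. Let $t\in T$ act on the $j$th factor of $N$ by translating its basis by $t_j$. With $P$ acting through $P\to\Gamma\to T$, define
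\[
G=N\rtimes P.
\]
This group is generated by $P$ and one basis element from each copy of $F$. Its cohomological dimension is at most $n+1$.

\begin{prop}\label{coh}
Let $M\in\Irr(G)$. If $M$ is not inflated from $\Gamma$, then $H^*(G,M)=0$. If $M\in\Irr(\Gamma)$ has odd order, then $H^m(G,M)$ is $H^m(\Gamma,M)$ for $m\le1$ and is zero for $m\ge2$. If $M\in\Irr(\Gamma)$ has even order, then
\[
|H^m(G,M)|=\prod_{|J|=m}|H^0(\Gamma_J,M)|\prod_{|J|=m-1}|H^1(\Gamma_J,M)|.
\]
\end{prop}
\begin{proof}
If $|M|$ is odd, then $H^m(G,M)=H^m(P,M^N)$, and the claims follow from Lemma \ref{frattini}.

Suppose $|M|$ is even. The normal pro-$2$ subgroup $N$ then acts trivially. Write $C(Z)$ for the module of continuous functions $Z\to\F_2$. We have $H^1(F,\F_2)=C(\Z_3)$ and $H^j(F,\F_2)=0$ for $j\ge2$. So the K\"unneth formula gives isomorphisms of $P$-modules
\[
H^j(N,M)\cong\bigoplus_{|J|=j}C(T/T_J)\otimes M.
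\]
Since $P$ has dimension at most $1$, the spectral sequence of $N\unlhd G$ yields
\[
|H^m(G,M)|=|H^0(P,H^m(N,M))|\,|H^1(P,H^{m-1}(N,M))|.
\]

The module $C(T/T_J)\otimes M$ is a union of modules obtained by restricting $M$ to an open normal subgroup of odd index in $P$ and inducing back. Such modules are semisimple, so Lemma \ref{frattini} applies. Together with Shapiro's lemma it gives, for $i=0,1$,
\[
H^i(P,C(T/T_J)\otimes M)\cong H^i(\Gamma,C(\Gamma/\Gamma_J)\otimes M^\Phi)\cong H^i(\Gamma_J,M^\Phi).
\]
The claims follow, as $M^\Phi$ is $0$ or $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{gen} and Proposition \ref{coh}, there is $c$ with $|H^m(G,M)|\le|M|^c$ for all $m$ and all $M\in\Irr(G)$. So $G$ has type $\FP_\infty$ by Proposition \ref{crit}(ii). Being finitely generated, it is finitely presented by \cite[Theorem 0.3]{Lubotzky}.

For $m\le n$, the term $H^1(\Gamma_{[n]},M)$ does not occur in Proposition \ref{coh}. So $H^m(G,-)$ is small by Lemma \ref{gamma}, and $G$ has type $\PFP_n$.

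On the other hand, the same two results give $H^{n+1}(G,V_\omega)\ne0$ for all $\omega$. In particular $G$ has dimension exactly $n+1$. For each $i$, this provides $|S_i|\ge2^{d_i(d_i-1)/2}$ non-isomorphic irreducible modules of order $2^{d_i}$ with non-zero cohomology in degree $n+1$. Hence $H^{n+1}(G,-)$ is not small, and $G$ does not have type $\PFP_{n+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bell}
G.W.~Bell.
\newblock On the cohomology of the finite special linear groups, I.
\newblock {\em J.\ Algebra}, 54:216--238, 1978.

\bibitem{BHMS}
M.R.~Bridson, J.~Howie, C.F.~Miller III and H.~Short.
\newblock On the finite presentation of subdirect products and the nature of residually free groups.
\newblock {\em Amer.\ J.\ Math.}, 135:891--933, 2013.

\bibitem{CS}
T.~Cohen and M.~Shusterman.
\newblock Virtual surjection and the $n$-$(n+1)$-$(n+2)$ theorem for profinite groups.
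\newblock arXiv:2606.23600, 2026.

\bibitem{CC}
G.~Corob Cook.
\newblock Bieri--Eckmann criteria for profinite groups.
\newblock {\em Israel J.\ Math.}, 212:857--893, 2016.

\bibitem{CKV}
G.~Corob Cook, S.~Kionke and M.~Vannacci.
\newblock Counting irreducible modules for profinite groups.
\newblock {\em Rev.\ Mat.\ Iberoam.}, 39(4):1519--1566, 2023. Numbering as in arXiv:2110.06761.

\bibitem{CV}
G.~Corob Cook and M.~Vannacci.
\newblock Probabilistic finiteness properties for profinite groups.
\newblock {\em J.\ Algebra}, 574:584--616, 2021. Numbering as in arXiv:1907.05063.

\bibitem{FJ}
M.D.~Fried and M.~Jarden.
\newblock {\em Field arithmetic}, third edition.
\newblock Springer-Verlag, Berlin, 2008.

\bibitem{GMP}
R.M.~Guralnick, A.~Mar\'oti and L.~Pyber.
\newblock Normalizers of primitive permutation groups.
\newblock {\em Adv.\ Math.}, 310:1017--1063, 2017.

\bibitem{Hall}
P.~Hall.
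\newblock The Eulerian functions of a group.
\newblock {\em Q.\ J.\ Math.}, 7:134--151, 1936.

\bibitem{Isaacs}
I.M.~Isaacs.
\newblock {\em Character theory of finite groups}.
\newblock Academic Press, New York, 1976.

\bibitem{JP}
A.~Jaikin-Zapirain and L.~Pyber.
\newblock Random generation of finite and profinite groups and group enumeration.
\newblock {\em Ann.\ of Math.\ (2)}, 173:769--814, 2011.

\bibitem{KV}
S.~Kionke and M.~Vannacci.
\newblock Positively finitely related profinite groups.
\newblock {\em Israel J.\ Math.}, 225(2):743--770, 2018.

\bibitem{KL}
P.~Kleidman and M.~Liebeck.
\newblock {\em The subgroup structure of the finite classical groups}.
\newblock Cambridge University Press, Cambridge, 1990.

\bibitem{Kuckuck}
B.~Kuckuck.
\newblock Subdirect products of groups and the $n$-$(n+1)$-$(n+2)$ conjecture.
\newblock {\em Q.\ J.\ Math.}, 65:1293--1318, 2014.

\bibitem{LP}
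M.W.~Liebeck and L.~Pyber.
\newblock Upper bounds for the number of conjugacy classes of a finite group.
\newblock {\em J.\ Algebra}, 198:538--562, 1997.

\bibitem{Lubotzky}
A.~Lubotzky.
\newblock Pro-finite presentations.
\newblock {\em J.\ Algebra}, 242:672--690, 2001.

\bibitem{Mann}
A.~Mann.
\newblock Positively finitely generated groups.
\newblock {\em Forum Math.}, 8:429--459, 1996.

\bibitem{PS}
C.E.~Praeger and J.~Saxl.
\newblock On the orders of primitive permutation groups.
\newblock {\em Bull.\ London Math.\ Soc.}, 12:303--307, 1980.

\bibitem{RZ}
L.~Ribes and P.~Zalesskii.
\newblock {\em Profinite groups}, second edition.
\newblock Springer-Verlag, Berlin, 2010.

\end{thebibliography}
\end{document}
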